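\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\bm{x}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\bopt}{\mathsf{balanced\text{-}opt}}
\newcommand{\Err}{\textnormal{\textsc{TopDownError}}}

\title{Decision tree induction in the agnostic setting:\\ a short proof}
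\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Blanc, Lange, and Tan's agnostic guarantee for top-down decision tree heuristics. For any monotone target and any product distribution, the error of the size-$t$ tree grown by these heuristics exceeds that of any depth-$d$ tree by at most $O(d/\sqrt{\log t})$. Size $s^{O((\log s)/\eps^2)}$ therefore suffices to come within $\eps$ of the best balanced size-$s$ tree. This recovers their theorem and removes the $\log\log$ factors from its exponent. The original proof discretizes the features, encodes them in bits, and invokes an influence inequality. Ours works with the features as they are: if no threshold on a feature has large purity gain, then fixing that feature at its median barely changes the target.
\end{abstract}

\section{Introduction}

Our goal is to explain, as simply as possible, why {\sl top-down decision tree heuristics} succeed on monotone targets. These heuristics include ID3~\cite{Qui86}, C4.5~\cite{Qui93}, and CART~\cite{BFSO84}. Given a target $f:\R^n\to\{0,1\}$, they start from a single leaf and repeat two steps:
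\begin{enumerate}
\item Score each way of splitting a leaf with a query $\Ind[x_i\ge\theta]$ by how much it lowers the {\sl impurity} of the tree.
\item Make the split with the highest score.
\end{enumerate}
Such a rule looks only one query ahead, so some assumption on $f$ is needed. If $f$ is the parity of two uniform bits, for instance, no single query reveals anything about $f$, although two queries determine it.

\paragraph{Monotonicity and the theorem of Blanc, Lange, and Tan.}
The main theorem of~\cite{BLT20b} says that monotonicity is enough. For every monotone $f$ and every product distribution, the heuristics come within $\eps$ of the error of the best balanced size-$s$ tree by the time they reach size $s^{\tilde O((\log s)/\eps^2)}$. For uniformly distributed bits, the competing tree need not be balanced. A separate lower bound in the same paper shows that size $s^{\tilde\Omega(\log s)}$ can be necessary.

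\paragraph{\cite{BLT20b}'s proof.}
Their argument has two stages. The first treats uniform bits. It imports an inequality of Jain and Zhang~\cite{JZ11} to find influential variables, converts influence into correlation and correlation into purity gain, and adds up the gains. The second stage reduces real-valued features to bits. It transforms each marginal to the uniform distribution, rounds the thresholds of the competing tree, and bounds the rounding error. It then writes each feature in binary, simulates each threshold by a small Boolean tree, and bounds the resulting growth in size. Finally, it argues that an influential bit of the encoding can be traded for a threshold query.

\paragraph{Our contributions.}
We prove the theorem directly.
\begin{enumerate}
\item We remove the second stage altogether. One lemma about medians (Lemma~\ref{lem:median}) replaces both the reduction to bits and the passage from influence to purity gain.
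\item We use no black boxes. The rest of the proof is a short induction on the competing tree, following~\cite{JZ11}, and a harmonic sum, following~\cite{KM99,BLT20b}. Both are given in full.
\item We obtain a slightly stronger statement. The exponent loses the factor $(\log\log(s/\eps))^2$ that the encoding introduces, and the constants are explicit. The proof also covers marginals with atoms, such as biased bits, for which the threshold of probability exactly $\frac12$ used in~\cite{BLT20b} need not exist.
\end{enumerate}

\begin{theorem}[The main theorem of~\cite{BLT20b}, sharpened; informal]
\label{thm:informal}
For every monotone target, product distribution, and strongly concave impurity function, the top-down tree of size $s^{O((\log s)/\eps^2)}$ has error at most $\eps$ more than that of the best balanced size-$s$ tree.
\end{theorem}

\subsection{Formal statements of our results}

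We work in the model of~\cite{BLT20b}. A decision tree has a query $\Ind[x_i\ge\theta]$ at each internal node and a label in $\{0,1\}$ at each leaf. Its {\sl size} is its number of leaves, and a {\sl partial tree} is one whose leaves are not yet labeled. Given a distribution $\D$ and a leaf $\ell$, let $p_\ell$ be the probability that $\bx\sim\D$ reaches $\ell$, and let $\D_\ell$ be $\D$ conditioned on this event. Sums over leaves omit those with $p_\ell=0$.

\begin{definition}[Impurity]
An {\sl impurity function} is a concave $\G:[0,1]\to[0,1]$ with $\G(p)=\G(1-p)$, $\G(0)=0$, and $\G(\frac12)=1$. It is {\sl $\kappa$-strongly concave}, for $\kappa>0$, if
\begin{equation}
\label{eq:concave}
\G(\mu)-\frac{\G(\mu+c)+\G(\mu-c)}{2}\ \ge\ 2\kappa c^2
\qquad\text{whenever }\mu\pm c\in[0,1].
\end{equation}
The {\sl impurity} of a partial tree is $\sum_\ell p_\ell\cdot\G(\E_{\D_\ell}[f])$.
\end{definition}

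Condition~\eqref{eq:concave} is the definition in~\cite{BLT20b}, with its two points written as $\mu\pm c$. For example, CART's criterion $\G(p)=4p(1-p)$ has $\kappa=2$.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.88\linewidth}
\smallskip
$\textsc{BuildTopDownDT}_{\G,\D}(f,t)$:
\begin{enumerate}
\item Start with the partial tree that has one leaf.
\item While there are fewer than $t$ leaves, split a leaf with a query $\Ind[x_i\ge\theta]$, choosing the leaf and query that lower the impurity the most. Break ties arbitrarily.
\item Give each leaf the label in $\{0,1\}$ that minimizes the error.
\end{enumerate}
\smallskip
\end{minipage}}
\caption{The top-down heuristic. The error of its output is denoted $\Err_{\G,\D}(f,t)$.}
\end{figure}

\paragraph{The main guarantee.}
Fix any constant $C>0$, and call a size-$s$ tree {\sl balanced} if its depth is at most $C\log s$. Let $\opt_s$ be the infimum of the errors of size-$s$ trees, and $\bopt_s$ the infimum over balanced ones. The formal version of Theorem~\ref{thm:informal} is the following.

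\begin{theorem}[Real-valued features and product distributions]
\label{thm:main}
Let $f:\R^n\to\{0,1\}$ be monotone, $\D$ a product distribution, and $\G$ a $\kappa$-strongly concave impurity function. For every tree $g$ of depth at most $d$ and every integer $t\ge2$,
\[
\Err_{\G,\D}(f,t)\ \le\ \Pr_{\bx\sim\D}[g(\bx)\ne f(\bx)]+d\sqrt{\frac{2}{\kappa\ln t}}.
\]
In particular, for all $s\ge1$ and $\eps>0$, we have $\Err_{\G,\D}(f,t)\le\bopt_s+\eps$ whenever $t\ge s^{3C^2(\log s)/(\kappa\eps^2)}$.
\end{theorem}

\paragraph{Dropping the balance condition.}
Changing one line of the proof gives the companion result for uniform bits, \cite[Theorem~2]{BLT20b}.

\begin{theorem}[Uniform bits]
\label{thm:cube}
Let $f:\{\pm1\}^n\to\{0,1\}$ be monotone, $\U$ the uniform distribution, and $\G$ a $\kappa$-strongly concave impurity function. For all $s\ge1$ and $\eps>0$, we have $\Err_{\G,\U}(f,t)\le\opt_s+\eps$ whenever $t\ge s^{3(\log s)/(\kappa\eps^2)}$.
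\end{theorem}

\subsection{Related work}

Kearns and Mansour~\cite{KM99} analyzed top-down heuristics as boosting algorithms. The idea of using impurity as a potential, with the $j$-th split making progress proportional to $1/j$, is theirs. Blanc, Lange, and Tan studied targets computed exactly by small trees in~\cite{BLT20a}, and arbitrary monotone targets in~\cite{BLT20b}, the work closest to ours. We keep two ideas from the latter: comparing with the competing tree leaf by leaf, and singling out the split at the median.

Blanc, Lange, Malik, and Tan~\cite{BLMT22} later treated monotone trees over biased bits under adversarial noise, with a bound in which the noise rate is amplified. Soltani Moakhar, Ghahremani, Banihashem, and Hajiaghayi~\cite{SGBH26} analyzed influence-based splitting over biased bits in the realizable setting. Neither result gives error $\opt_s+\eps$, and we know of no earlier proof of the agnostic theorem for real-valued features besides the original.

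\paragraph{Influence inequalities.}
O'Donnell, Saks, Schramm, and Servedio~\cite{OSSS05} proved that shallow trees have influential variables. Other proofs appear in~\cite{Lee10,JZ11,BLQT21}. Our Lemma~\ref{lem:peel} is the {\sl query elimination} argument of Jain and Zhang~\cite{JZ11}, put in the form we need, and we claim no novelty for it. As they note, it applies to any product distribution. However, its conclusion concerns influence, and the conversions from influence to purity gain in~\cite{BLT20b,BLMT22} are for two-valued features. Lemma~\ref{lem:median} supplies the link for arbitrary features. In Keller's terminology~\cite{Kel11}, the quantity it bounds is the $h$-influence with $h(u)=\min\{u,1-u\}$.

\subsection{Preliminaries}

Random variables are in boldface, $\log$ is to base $2$, and all functions are assumed Borel measurable. We set
\[
\dist_\D(f,g)=\E_\D|f-g|
\qquad\text{and}\qquad
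\bias_\D(f)=\min\{\E_\D[f],\,1-\E_\D[f]\}.
\]
Thus $\dist_\D(f,g)$ is the error of $g$, and $\bias_\D(f)$ is the error of the better constant label. The {\sl purity gain} of a query $q$ is
\[
\gain_\D(q)=\G(\E_\D[f])-\E_\D\big[\G(\E_\D[f\mid q])\big],
\]
which is nonnegative by concavity. Splitting a leaf $\ell$ with $q$ lowers the impurity of a partial tree by exactly $p_\ell\cdot\gain_{\D_\ell}(q)$. We drop the subscript $\D$ when it is clear.

We write $f_{x_i=a}$ for the function of $n$ variables that overwrites $x_i$ with $a$ and then evaluates $f$. A function {\sl ignores} $x_i$ if its value does not depend on $x_i$.

\begin{definition}[Monotone functions]
A function is {\sl monotone} if, for each $i$, it is either non-decreasing in $x_i$ or non-increasing in $x_i$. The direction may depend on $i$.
\end{definition}

\section{Shallow trees and product distributions: Theorem~\ref{thm:main}}
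\label{sec:main}

The proof rests on two lemmas. The first says that if every query has small gain, then $f$ nearly ignores each feature. The second says that in this case no shallow tree does much better than a constant.

The idea of the first lemma is an identity. Suppose fixing $x_i$ at its median changes $f$ with probability $\delta$. If $x_i$ has no atom there, splitting at the median gives two halves on which the means of $f$ are exactly $\E[f]\pm\delta$. By~\eqref{eq:concave}, this split gains at least $2\kappa\delta^2$. To allow for an atom, we randomize the threshold.

\begin{lemma}[Fixing a feature at its median]
\label{lem:median}
Let $f$ be monotone, $\D$ a product distribution, and $\G$ $\kappa$-strongly concave. Suppose that $\gain(\Ind[x_i\ge\theta])\le\Gamma$ for all $\theta$, and let $m$ be a median of $\bx_i$. Then
\[
\dist(f,f_{x_i=m})\le\sqrt{\Gamma/(2\kappa)}.
\]
\end{lemma}

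\begin{proof}
Fix $m'>m$. Since $\Pr[\bx_i\ge m']\le\frac12\le\Pr[\bx_i\ge m]$, there is a random threshold $\bth\in\{m,m'\}$, independent of $\bx$, with $\Pr[\bx_i\ge\bth]=\frac12$. Let $\bsig$ be $+1$ if $\bx_i\ge\bth$ and $-1$ otherwise. Put $\mu=\E[f]$ and $c=\E[\bsig f]$, so that $\E[f\mid\bsig]=\mu+\bsig c$. By~\eqref{eq:concave} and then Jensen's inequality,
\[
2\kappa c^2\ \le\ \G(\mu)-\E\big[\G(\E[f\mid\bsig])\big]
\ \le\ \G(\mu)-\E\big[\G(\E[f\mid\bsig,\bth])\big]\ \le\ \Gamma.
\]
The last step holds because the third expression is a weighted average of the gains of $\Ind[x_i\ge m]$ and $\Ind[x_i\ge m']$.

Let $h=f_{x_i=m}$. Since $\bsig$ has mean zero and is independent of $h(\bx)$, we have $c=\E[\bsig(f-h)]$. If $f$ is non-decreasing in $x_i$, then $\bsig(f-h)=|f-h|$ unless $m<\bx_i<m'$. If $f$ is non-increasing, the same holds with $-\bsig$ in place of $\bsig$. The probability of the exceptional event tends to $0$ as $m'\downarrow m$, so $|c|\to\dist(f,h)$.
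\end{proof}

\begin{lemma}[Query elimination, after~\cite{JZ11}]
\label{lem:peel}
Let $\D$ be a product distribution. Suppose that for each $i$, the function $f$ is within distance $\delta$ of a function that ignores $x_i$. Then every tree $g$ of depth at most $d$ satisfies
\[
\bias(f)\le\dist(f,g)+2\delta d.
\]
\end{lemma}

\begin{proof}
We induct on $d$. If $g$ is a single leaf, then $\bias(f)\le\dist(f,g)$. Otherwise, say the root of $g$ queries $x_i$. Let $h$ ignore $x_i$ and satisfy $\dist(f,h)\le\delta$, and let $\ba$ be an independent copy of $\bx_i$. Overwriting $\bx_i$ with $\ba$ changes neither the value of $h$ nor the distribution of $\bx$, so
\begin{equation}
\label{eq:peel}
\E_{\ba}[\dist(f,g_{x_i=\ba})]\ \le\ \delta+\E_{\ba}[\dist(h,g_{x_i=\ba})]
\ =\ \delta+\dist(h,g)\ \le\ 2\delta+\dist(f,g).
\end{equation}
Each $g_{x_i=a}$ is a tree of depth at most $d-1$, obtained from $g$ by answering all queries to $x_i$ in advance. By induction, $\bias(f)\le\dist(f,g_{x_i=a})+2\delta(d-1)$ for every $a$. Average over $a$ and apply~\eqref{eq:peel}.
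\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $T_j$ be the heuristic's partial tree with $j$ leaves, and let $\gamma_j$ be the drop in impurity from $T_j$ to $T_{j+1}$. Impurity lies in $[0,1]$, so $\sum_{j=1}^{t-1}\gamma_j\le1$. Since $\sum_{j=1}^{t-1}1/j\ge\ln t$, there is a $j<t$ with
\begin{equation}
\label{eq:slow}
j\gamma_j\le\frac1{\ln t}.
\end{equation}

Consider a leaf $\ell$ of $T_j$ with $p_\ell>0$. The inputs that reach $\ell$ form a product of intervals, so $\D_\ell$ is a product distribution. The heuristic chose the best available split, so $\gain_{\D_\ell}(q)\le\gamma_j/p_\ell$ for every query $q$. Lemmas~\ref{lem:median} and~\ref{lem:peel}, applied to $\D_\ell$, give
\begin{equation}
\label{eq:leaf}
\bias_{\D_\ell}(f)\ \le\ \dist_{\D_\ell}(f,g)+d\sqrt{\frac{2\gamma_j}{\kappa p_\ell}}.
\end{equation}
The final tree refines $T_j$ and is labeled optimally, so its error is at most that of the best labeling of $T_j$. Therefore
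\begin{align*}
\Err_{\G,\D}(f,t)
&\le\sum_{\ell\in T_j}p_\ell\cdot\bias_{\D_\ell}(f)\\
&\le\dist_\D(f,g)+d\sqrt{\frac{2\gamma_j}{\kappa}}\sum_{\ell\in T_j}\sqrt{p_\ell}
\tag*{(by \eqref{eq:leaf})}\\
&\le\dist_\D(f,g)+d\sqrt{\frac{2j\gamma_j}{\kappa}}
\tag*{(Cauchy--Schwarz)}\\
&\le\dist_\D(f,g)+d\sqrt{\frac{2}{\kappa\ln t}}.
\tag*{(by \eqref{eq:slow})}
\end{align*}

For the second claim, the case $s=1$ holds because the output is never worse than a constant. If $s\ge2$, take $d=\lfloor C\log s\rfloor$. The hypothesis on $t$ gives $t\ge2$ and, since $3\ln2>2$, also $\ln t\ge2d^2/(\kappa\eps^2)$. The last term above is then at most $\eps$, and we take the infimum over balanced size-$s$ trees $g$.\qed

\begin{remark}[Random labels and inexact splits]
The proof never uses that $f$ is Boolean. If $f:\R^n\to[0,1]$ is monotone and $x$ receives label $1$ with probability $f(x)$, then $\dist(f,g)$ is still the classification error of $g$, and the same bound holds. Also, suppose that each split achieves only an $\alpha$ fraction of the supremum of the available drops in impurity. (This covers the case where no best threshold exists.) Then $\gain_{\D_\ell}(q)\le\gamma_j/(\alpha p_\ell)$, and the bound holds with $\alpha\kappa$ in place of $\kappa$.
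\end{remark}

\section{Unbalanced trees and uniform bits: Theorem~\ref{thm:cube}}

The induction in Lemma~\ref{lem:peel} needs only that eliminating the root lowers $d$ by one {\sl on average}. For uniform bits, the logarithm of the size has this property too.

\begin{lemma}[Size in place of depth]
\label{lem:size}
Under the uniform distribution on $\{\pm1\}^n$, the conclusion of Lemma~\ref{lem:peel} holds with $d=\log s$ for every tree $g$ of size at most $s$.
\end{lemma}

\begin{proof}
We induct on $s$, treating a single leaf as before. Say the root queries the bit $x_i$, and its subtrees have sizes $s_{-1}$ and $s_1$. Then $g_{x_i=a}$ has size at most $s_a<s$, so $\bias(f)\le\dist(f,g_{x_i=a})+2\delta\log s_a$ for $a=\pm1$. Average over $a$, and apply~\eqref{eq:peel} together with
\[
\frac{\log s_{-1}+\log s_1}{2}\ \le\ \log\frac{s_{-1}+s_1}{2}\ \le\ \log s-1.\qedhere
\]
\end{proof}

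\subsection{Proof of Theorem~\ref{thm:cube}}

Again we may assume $s\ge2$. Let $g$ be a size-$s$ tree with error $\opt_s$, and choose $j$ as in~\eqref{eq:slow}. On $\{\pm1\}^n$, a threshold query either reads a bit or is constant and has gain $0$. Hence every threshold query has gain at most $\gamma_j/p_\ell$ at a leaf $\ell$ of $T_j$.

The distribution $\D_\ell$ is uniform on a subcube. Restricting to that subcube keeps $f$ monotone and does not increase the size of $g$. Lemma~\ref{lem:median}, with $m=1$ for each free bit, and Lemma~\ref{lem:size} therefore give~\eqref{eq:leaf} with $d=\log s$. Summing over the leaves as in Section~\ref{sec:proof},
\[
\Err_{\G,\U}(f,t)\ \le\ \opt_s+(\log s)\sqrt{\frac{2}{\kappa\ln t}}.
\]
The last term is at most $\eps$ when $t\ge s^{3(\log s)/(\kappa\eps^2)}$.\qed

\section{Conclusion}

We have reproved the agnostic guarantee of~\cite{BLT20b} without leaving the original feature space. Some split must make little progress. At that moment, on a typical leaf, any one feature can be fixed at its median with little effect on the target. The competing tree can then be dismantled one query at a time, so it cannot be much better than the tree already built.

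We close with three questions.
\begin{enumerate}
\item {\sl The exact exponent.} For constant $\eps$ and $\kappa$, our size bound is $2^{O((\log s)^2)}$, while the lower bound construction of~\cite{BLT20b} gives $2^{\Omega((\log s)^2/(\log\log s)^3)}$. Can this gap be closed?
\item {\sl The dependence on $\eps$.} The square root in Lemma~\ref{lem:median} puts $1/\eps^2$ in the exponent. Is this necessary?
\item {\sl Dependent features.} Both lemmas use the independence of one feature from the others within a leaf. Under what weaker assumptions do they hold approximately?
\end{enumerate}

\end{document}
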